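\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\pvar}{p\text{-var}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Rough differential equations with unbounded drift: a short proof]
{A short proof of the Riedel--Scheutzow theorem on rough differential equations with unbounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{rough paths, unbounded drift, semiflows, a priori estimates}
\subjclass[2020]{60L20, 34A12, 34F05, 60H10}

\begin{abstract}
Riedel and Scheutzow proved that a rough differential equation generates a continuous semiflow if its drift satisfies suitable radial and tangential conditions, and they bounded the solution in supremum and $p$-variation norm. We give a short proof of this theorem in its full generality. The radial and the tangential condition are merged into one scalar inequality, which survives the flow decomposition with room to spare. The spare term bounds the time integral of the modulus of the drift, so that a single application of Gronwall's lemma yields both estimates. Their theorem on flows for drifts of linear growth follows as well.
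\end{abstract}

\maketitle

\section*{Introduction}

Rough path theory \cite{Lyo98,FV10} gives a pathwise meaning to the equation
\begin{equation}\label{eq:rde}
 dy=b(y)\,dt+\sigma(y)\,d\x_t,\qquad t\in[0,T],
\end{equation}
in $\R^m$, driven by a weak geometric $p$-rough path $\x$. For bounded and sufficiently smooth coefficients, it generates a flow. Riedel and Scheutzow \cite{RS17} kept $\sigma$ bounded but admitted drifts such as $b(\xi)=\xi-|\xi|^2\xi$. Writing $\hat\xi=\xi/|\xi|$, their growth conditions read
\begin{equation}\label{eq:growth}
 \langle b(\xi),\xi\rangle\le C_1(1+|\xi|^2),\qquad
 \big|b(\xi)-\langle b(\xi),\hat\xi\rangle\hat\xi\big|\le C_2(1+|\xi|)
 \qquad\text{for all }\xi\neq0.
\end{equation}
Local conditions of the same shape are imposed on the increments of $b$, which need not be locally Lipschitz. Their main result \cite[Theorem 4.3]{RS17} states that \eqref{eq:rde} generates a continuous semiflow, that its paths are solutions in the sense of Friz--Victoir, and that their supremum and $p$-variation norms grow at most linearly in the initial condition and in the counting function $N_1$ of the driver.

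In this note we give a short proof of that result (Theorem \ref{thm:semiflow}), for every $p\ge1$ and under the original hypotheses. The starting point is that \eqref{eq:growth} implies
\[
 |b(\xi)|+\langle\hat\xi,b(\xi)\rangle\le K(1+|\xi|).
\]
Thus a large drift pushes inwards with essentially its full length. If we pull a solution $y$ back along the driftless flow over a short interval, positions and velocities change only slightly, and at most half of this push is lost. The pulled-back path $z$ therefore satisfies
\begin{equation}\label{eq:idea}
 \frac{d}{dt}|z_t|+\frac12|b(y_t)|\le K(1+|y_t|).
\end{equation}
The point is to keep the second term on the left. Gronwall's lemma then bounds $|y_t|$ and $\int_0^t|b(y_r)|\,dr$ at the same time, and this integral controls the $p$-variation of $y$.

In comparison with \cite{RS17}, the following steps disappear.
\begin{itemize}
 \item[(i)] The $p$-variation bound is obtained there from a Jordan decomposition of $|z|$, a comparison of the tangential and the radial velocity, a decomposition into excursions and a cancellation of boundary terms (Lemma 4.1 and the proof of Theorem 4.3). All of this is replaced by \eqref{eq:idea}.
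 \item[(ii)] The semiflow is glued there from local pieces, whose consistency has to be checked (Lemma 2.2). We work with one ordinary differential equation on $[0,T]$ and change its base time by the chain rule.
 \item[(iii)] Continuity and the Friz--Victoir property are derived there from a quantitative stability estimate (Lemma 4.2), by separate arguments for left continuity, right continuity and approximation of the driver. We need only uniqueness and one compactness argument.
\end{itemize}
No result of \cite{RS17} is used. From rough path theory we take only textbook facts about the equation \emph{without} drift, which are listed in Section \ref{sec:notation}.

Let us comment on earlier work. The flow decomposition goes back to Doss \cite{Dos77} and Sussmann \cite{Sus78}; see \cite{FO08} for rough paths. It is part of the definition of the semiflow in \cite{RS17}, and we also owe to that paper the idea that a driftless flow close to the identity preserves the sign of the radial term. For locally Lipschitz drifts and drivers of H\"older exponent above $1/3$, Duc \cite{Duc22} proved well-posedness under \eqref{eq:growth} by the same decomposition. In that setting, Duc and Jost \cite{DJ25} introduced strong Lyapunov functions, which are defined by an inequality that is stable under the perturbations caused by the decomposition. Theirs is the closest relative of \eqref{eq:idea} known to us, but it does not retain the term $|b|$. Bounding a total variation by a spare coercive term is a classical device for reflected and multivalued equations, cf.\ Tanaka \cite{Tan79} and C\'epa \cite{Cep98}. Our compactness step is the usual proof of Kamke's convergence theorem, cf.\ \cite[Chapter II, Theorem 3.2]{Har64}. Non-explosion for unbounded $\sigma$, under different assumptions on $b$, is studied in \cite{BCMW20,LY25,Yin26}.

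Section \ref{sec:notation} fixes the notation. Section \ref{sec:prelim} contains the flow decomposition and an elementary inequality. The main theorem is proved in Section \ref{sec:semiflows}. In Section \ref{sec:flows} we deduce the other main result of \cite{RS17}, which concerns drifts of linear growth.

\section{Notation, facts from rough path theory}\label{sec:notation}

We follow the notation of \cite{FV10}. Euclidean and operator norms are denoted by $|\cdot|$, and $I$ is the identity matrix. The following data are fixed throughout.
\begin{itemize}
 \item A weak geometric $p$-rough path $\x\colon[0,T]\to G^{\lfloor p\rfloor}(\R^d)$, where $p\ge1$.
 \item A control $\omega$ (continuous, superadditive and zero on the diagonal) with $\|\x\|_{\pvar;[s,t]}^p\le\omega(s,t)$ for all $s\le t$.
 \item Vector fields $\sigma=(\sigma_1,\dots,\sigma_d)\in\Lip^{\gamma+1}$ on $\R^m$, where $\gamma>p$, and a number $\nu\ge|\sigma|_{\Lip^\gamma}$.
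\end{itemize}
As in \cite{CLL13}, put $\tau_0=0$, $\tau_{j+1}=\inf\{u\in(\tau_j,T]:\omega(\tau_j,u)\ge1\}\wedge T$ and $N_1(\omega)=\sup\{j:\tau_j<T\}$. Superadditivity gives $N_1(\omega)\le\omega(0,T)$.

For weak geometric $p$-rough paths $\x^k$, we write $\x^k\to\x$ if
\[
 \sup_k\|\x^k\|_{\pvar;[0,T]}<\infty\qquad\text{and}\qquad
 \sup_{s<t}d(\x^k_{s,t},\x_{s,t})\to0,
\]
where $d$ is the Carnot--Carath\'eodory metric. There is always such a sequence consisting of lifts of continuous paths $x^k$ of finite variation \cite[Proposition 8.12]{FV10}. A path $y$ solves \eqref{eq:rde} \emph{in the sense of Friz--Victoir} if, for some sequence of this kind, it is the uniform limit of solutions to $dy^k=b(y^k)\,dt+\sigma(y^k)\,dx^k$ with $y^k_0=y_0$.

Let $\psi_{s,t}\colon\R^m\to\R^m$, $s,t\in[0,T]$, be the flow of $dy=\sigma(y)\,d\x$. Thus $\psi_{u,t}\circ\psi_{s,u}=\psi_{s,t}$ and $\psi_{t,s}=\psi_{s,t}^{-1}$. We use three standard facts.
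\begin{itemize}
 \item[(F1)] The maps $\psi_{s,t}$ are $C^2$-diffeomorphisms, $\psi$ and $D\psi$ are continuous in $(s,t,\xi)$, and $D\psi$ and $D^2\psi$ are bounded on $[0,T]^2\times\R^m$ \cite[Proposition 11.11]{FV10}.
 \item[(F2)] There is $c=c(p,\gamma,\nu)\ge1$ such that, if $s\le t$ and $\omega(s,t)\le1$, both $g=\psi_{s,t}$ and $g=\psi_{t,s}$ satisfy
 \[
  |g(\xi)-\xi|\le c\,\omega(s,t)^{1/p},\qquad |Dg(\xi)-I|\le c\,\omega(s,t)^{1/p}\qquad\text{for all }\xi.
 \]
 These are \cite[Theorems 10.14 and 10.26]{FV10}, applied on $[s,t]$ to $\x$ and to its time reversal.
 \item[(F3)] If $\x^k\to\x$, the corresponding flows satisfy $\psi^k_{0,t}(\xi)\to\psi_{0,t}(\xi)$ and $D\psi^k_{0,t}(\xi)\to D\psi_{0,t}(\xi)$, locally uniformly in $(t,\xi)$. This is \cite[Theorem 11.12]{FV10}, since $\x^k$ converges in $p'$-variation for $p'$ slightly larger than $p$ \cite[Lemma 8.16]{FV10}.
\end{itemize}

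Put $\delta=(6c)^{-p}$ and call $[s,t]$ \emph{short} if $\omega(s,t)\le\delta$. By (F2), for $u,v$ in a short interval,
\begin{equation}\label{eq:short}
 |\psi_{u,v}(\xi)-\xi|\le\tfrac16,\qquad |D\psi_{u,v}(\xi)-I|\le\tfrac16\qquad\text{for all }\xi.
\end{equation}
Cutting whenever $\omega$ reaches $\delta$, we divide any $[s,t]$ into at most $1+\omega(s,t)/\delta$ short intervals. Doing so on each $[\tau_j,\tau_{j+1}]$ shows that $[0,T]$, and hence each of its subintervals, can be divided into at most
\[
 n:=(1+1/\delta)(1+N_1(\omega))
\]
short intervals. In particular, $|\psi_{u,v}(\xi)-\xi|\le n$ for all $u,v$ and $\xi$.

\section{Preliminaries}\label{sec:prelim}

Let $b\colon\R^m\to\R^m$ be continuous. For a base time $v\in[0,T]$, the flow decomposition leads to the ordinary differential equation
\begin{equation}\label{eq:ode}
 \dot z_t=F_v(t,z_t),\qquad F_v(t,z):=\big(D\psi_{v,t}(z)\big)^{-1}b(\psi_{v,t}(z)).
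\end{equation}
In \cite[Definition 2.1]{RS17}, the \emph{solution semiflow} $\phi$ to \eqref{eq:rde} is said to exist if \eqref{eq:ode} with $z_v=\xi$ has a unique forward solution, for all $v$ and $\xi$, on the intervals of a family which is closed under taking subintervals and contains a finite cover of $[0,T]$. On these intervals one sets $\phi(v,t,\xi)=\psi_{v,t}(z_t)$, and on longer ones $\phi$ is defined by composition. The \emph{solution flow} is defined in the same way, using both directions of time. We restate this in terms of the path $y_t=\psi_{v,t}(z_t)$.

\begin{definition}
A continuous path $y$, defined on a subinterval of $[0,T]$, is a \emph{trajectory} if for some $v\in[0,T]$ the path $z^v_t:=\psi_{t,v}(y_t)$ is $C^1$ and solves \eqref{eq:ode}, that is,
\begin{equation}\label{eq:traj}
 \dot z^v_t=D\psi_{t,v}(y_t)\,b(y_t).
\end{equation}
\end{definition}

If \eqref{eq:traj} holds for one $v$, it holds for every $v'$: differentiate $z^{v'}_t=\psi_{v,v'}(z^v_t)$ and use $\psi_{v,v'}\circ\psi_{t,v}=\psi_{t,v'}$. So for each $v$, the map $y\mapsto z^v$ is a bijection between trajectories and solutions to \eqref{eq:ode}.

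Suppose now that for all $s\le t$ and $\xi$ there is exactly one trajectory $y$ on $[s,t]$ with $y_s=\xi$. Restrictions of trajectories are trajectories, so $\phi(s,t,\xi):=y_t$ is a semiflow. By the bijection, it is the solution semiflow, whichever family of intervals is used.

The only geometric input is the following inequality.

\begin{lemma}\label{lem:angle}
Let $0<\varepsilon<1$, $y\ne0$, $|z-y|\le\varepsilon|y|$ and $|A-I|\le\varepsilon$. Then $z\neq 0$ and
\[
 \langle\hat z,Af\rangle\le\langle\hat y,f\rangle+3\varepsilon|f|\qquad\text{for all }f\in\R^m.
\]
\end{lemma}

\begin{proof}
Both $\hat z$ and $\hat y$ lie within distance $\varepsilon$ of $z/|y|$. Hence
\[
 \langle\hat z,Af\rangle-\langle\hat y,f\rangle
 =\langle\hat z,(A-I)f\rangle+\langle\hat z-\hat y,f\rangle\le\varepsilon|f|+2\varepsilon|f|.\qedhere
\]
\end{proof}

\section{RDE semiflows}\label{sec:semiflows}

The local conditions of \cite{RS17} ask that for every $R>0$ there be $L\geq 0$ such that
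\begin{equation}\label{eq:local}
 \langle b(\xi)-b(\zeta),e\rangle\le L|\xi-\zeta|,\qquad
 \big|b(\xi)-b(\zeta)-\langle b(\xi)-b(\zeta),e\rangle e\big|\le L|\xi-\zeta|
\end{equation}
for all $\xi\ne\zeta$ in the ball of radius $R$, where $e=(\xi-\zeta)/|\xi-\zeta|$.

For any unit vector $e$ and any $f\in\R^m$, the triangle inequality gives
\[
 |f|+\langle e,f\rangle\le2\langle e,f\rangle^++|f-\langle e,f\rangle e|.
\]
Therefore \eqref{eq:growth} implies
\begin{equation}\label{eq:G}
 K_1+K_2|\xi|\ \ge\
 \begin{cases}
  |b(\xi)|+\langle\hat\xi,b(\xi)\rangle&\text{if }|\xi|>1,\\
  2|b(\xi)|&\text{if }|\xi|\le1,
 \end{cases}
\end{equation}
with $K_1=K_2=2C_1+C_2+2C_3$, where $C_3$ is any bound for $|b|$ on the unit ball. Likewise, \eqref{eq:local} implies
\begin{equation}\label{eq:L}
 |b(\xi)-b(\zeta)|+\langle e,b(\xi)-b(\zeta)\rangle\le3L|\xi-\zeta|.
\end{equation}
The hypotheses enter only through \eqref{eq:G} and \eqref{eq:L}. The first of these gives the a priori estimates.

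\begin{lemma}\label{lem:apriori}
Let $b$ be continuous and satisfy \eqref{eq:G} with $K_1,K_2\ge0$. Then every trajectory $y$ on $[s,t]$ satisfies
\begin{align}
 |y_u|+\frac12\int_s^u|b(y_r)|\,dr&\le(|y_s|+n+K_1T)\,e^{K_2T}\qquad\text{for all }u\in[s,t],\label{eq:energy}\\
 \|y\|_{\pvar;[s,t]}&\le n+2\int_s^t|b(y_r)|\,dr.\label{eq:pvar}
\end{align}
\end{lemma}

\begin{proof}
Let $[u,v]\subseteq[s,t]$ be short and put $z=z^u$. By \eqref{eq:traj} and \eqref{eq:short}, we have $|z_r-y_r|\le\frac16$ and $\dot z_r=A_rb(y_r)$ with $|A_r-I|\le\frac16$ on $[u,v]$. The function $|z|$ is Lipschitz, and for almost every $r\in[u,v]$,
\[
 \frac{d}{dr}|z_r|+\frac12|b(y_r)|\le K_1+K_2|y_r|.
\]
Indeed, if $|y_r|>1$, Lemma \ref{lem:angle} with $\varepsilon=\frac16$ bounds the left side by $\langle\hat y_r,b(y_r)\rangle+|b(y_r)|$. If $|y_r|\le1$, the left side is at most $(\frac76+\frac12)|b(y_r)|$. In both cases \eqref{eq:G} applies. Since $z_u=y_u$ and $|y_v|\le|z_v|+1$, integration gives
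\[
 |y_v|-|y_u|+\frac12\int_u^v|b(y_r)|\,dr\le1+\int_u^v(K_1+K_2|y_r|)\,dr.
\]
Let $E(u)$ be the left side of \eqref{eq:energy}. Summing over at most $n$ short intervals, we find $E(u)\le|y_s|+n+K_1T+K_2\int_s^uE(r)\,dr$ for all $u\in[s,t]$. Gronwall's lemma proves \eqref{eq:energy}.

Next, integrate \eqref{eq:traj} over a short interval $[u,v]$, now with base time $v$. This gives the Alekseev--Gr\"obner formula $y_v=\psi_{u,v}(y_u)+\int_u^vD\psi_{r,v}(y_r)b(y_r)\,dr$, so by (F2) and \eqref{eq:short},
\begin{equation}\label{eq:incr}
 |y_v-y_u|\le c\,\omega(u,v)^{1/p}+2\int_u^v|b(y_r)|\,dr.
\end{equation}
By Minkowski's inequality and superadditivity, the $p$-variation norm of $y$ on a short interval is at most $c\delta^{1/p}\le1$ plus twice the integral of $|b(y)|$ over that interval. This norm is subadditive over adjacent intervals, and \eqref{eq:pvar} follows.
\end{proof}

Applied to differences, Lemma \ref{lem:angle} gives uniqueness.

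\begin{lemma}\label{lem:unique}
Let $b$ be continuous and satisfy \eqref{eq:L} on every ball. Then two trajectories $y,\bar y$ on $[s,t]$ with $y_s=\bar y_s$ coincide.
\end{lemma}

\begin{proof}
We may assume that $[s,t]$ is short. Fix a ball containing both paths, and put $\Delta_r=y_r-\bar y_r$ and $w_r=\psi_{r,s}(y_r)-\psi_{r,s}(\bar y_r)$. By \eqref{eq:short} and the mean value inequality, $|w_r-\Delta_r|\le\frac16|\Delta_r|$. So $w_r$ and $\Delta_r$ vanish together, and $|\Delta_r|\le2|w_r|$. By \eqref{eq:traj},
\[
 \dot w_r=D\psi_{r,s}(y_r)\big(b(y_r)-b(\bar y_r)\big)
 +\big(D\psi_{r,s}(y_r)-D\psi_{r,s}(\bar y_r)\big)b(\bar y_r).
\]
By (F1), the second term has norm at most $M|\Delta_r|$ for some constant $M$. Where $w_r\ne0$, we apply Lemma \ref{lem:angle} and \eqref{eq:L} to the first term and obtain $\langle\hat w_r,\dot w_r\rangle\le(3L+M)|\Delta_r|$. Thus $\frac{d}{dr}|w_r|^2\le4(3L+M)|w_r|^2$ on all of $[s,t]$. Since $w_s=0$, both $w$ and $\Delta$ vanish identically.
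\end{proof}

We can now prove \cite[Theorem 4.3]{RS17}.

\begin{theorem}\label{thm:semiflow}
Let $\x$, $\omega$, $\sigma$ and $\nu$ be as in Section \ref{sec:notation}. Let $b\colon\R^m\to\R^m$ be continuous and satisfy \eqref{eq:growth}, as well as \eqref{eq:local} on every ball. Let $C_3\ge\sup_{|\xi|\le1}|b(\xi)|$. Then:
\begin{enumerate}
 \item The solution semiflow $\phi$ to \eqref{eq:rde} exists and is jointly continuous.
 \item There is a constant $C=C(p,\gamma,\nu,C_1,C_2,C_3)$ such that for all $\xi\in\R^m$,
 \[
  \|\phi(0,\cdot,\xi)\|_{\infty;[0,T]}+\|\phi(0,\cdot,\xi)\|_{\pvar;[0,T]}
  \le Ce^{CT}\big(1+N_1(\omega)+|\xi|\big).
 \]
 \item For every $\xi$, the path $\phi(0,\cdot,\xi)$ solves \eqref{eq:rde} in the sense of Friz--Victoir. Moreover, if $\x^k\to\x$, the corresponding semiflows satisfy $\phi^k(0,\cdot,\xi)\to\phi(0,\cdot,\xi)$ uniformly.
\end{enumerate}
\end{theorem}

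\begin{remark}
\begin{itemize}
 \item[(i)] The constant in \cite{RS17} corresponds to the admissible choice $C_3=\sup_{|\xi|\le6}|b(\xi)|$.
 \item[(ii)] The proof still works if the term $|b(\xi)|$ in the first line of \eqref{eq:G} and the term $|b(\xi)-b(\zeta)|$ in \eqref{eq:L} are multiplied by some $\theta\in(0,1]$. One takes $\delta=(\theta/(6c))^p$, uses Lemma \ref{lem:angle} with $\varepsilon=\theta/6$, and replaces the factor $\frac12$ in Lemma \ref{lem:apriori} by $\theta/2$. The constant $C$ then depends on $p,\gamma,\nu,\theta,K_1,K_2$. With $\theta=(1+\beta^2)^{-1/2}$, this covers $b(\xi)=\xi-(1+i\beta)|\xi|^2\xi$ on $\mathbb{C}=\R^2$, which violates \eqref{eq:growth} for real $\beta\ne0$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:semiflow}]
We use \eqref{eq:ode} with base time $0$ and write $F=F_0$. This function is continuous on $[0,T]\times\R^m$. By Peano's theorem, $\dot z=F(t,z)$ has a maximal forward solution from any $z_s=\zeta$. The trajectory $y_t=\psi_{0,t}(z_t)$ obeys \eqref{eq:energy}, and $|y_t-z_t|\le n$. Hence
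\begin{equation}\label{eq:zbound}
 |z_t|\le n+(|\zeta|+2n+K_1T)\,e^{K_2T},
\end{equation}
and the solution exists on all of $[s,T]$. It is unique by Lemma \ref{lem:unique}. As explained in Section \ref{sec:prelim}, the solution semiflow therefore exists. Assertion (2) follows from \eqref{eq:energy}, \eqref{eq:pvar} and the definition of $n$.

Now let $s_k\to s$, $\zeta_k\to\zeta$ and $\x^k\to\x$, and let $F^k$ be the function $F$ built from $\x^k$. By (F3) and the continuity of $b$ and of matrix inversion, $F^k\to F$ locally uniformly. Let $z^k$ be the solution to
\[
 z^k_t=\zeta_k+\int_{s_k}^{t\vee s_k}F^k(r,z^k_r)\,dr,\qquad t\in[0,T],
\]
and let $z$ solve the same equation without the index $k$. For the controls $\omega^k(u,v)=\|\x^k\|^p_{\pvar;[u,v]}$, the numbers $N_1(\omega^k)\le\omega^k(0,T)$ are bounded. By \eqref{eq:zbound}, the $z^k$ are uniformly bounded, and hence uniformly Lipschitz. Each of their uniform limit points solves the equation for $z$, so it equals $z$. By the Arzel\`a--Ascoli theorem $z^k\to z$ uniformly, and then by (F3),
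\begin{equation}\label{eq:conv}
 \psi^k_{0,t}(z^k_t)\to\psi_{0,t}(z_t)\qquad\text{uniformly in }t\in[0,T].
\end{equation}

Take first $\x^k=\x$ and $\zeta_k=\psi_{s_k,0}(\xi_k)$, where $\xi_k\to\xi$. If $s_k\le t_k\to t$, then \eqref{eq:conv} gives $\phi(s_k,t_k,\xi_k)\to\phi(s,t,\xi)$. This completes the proof of (1).

Take next $s_k=0$ and $\zeta_k=\xi$. Then \eqref{eq:conv} says that $y^k:=\phi^k(0,\cdot,\xi)$ converges uniformly to $\phi(0,\cdot,\xi)$. Finally, choose the $\x^k$ to be lifts of continuous paths $x^k$ of finite variation. Then $\psi^k$ is the flow of the ordinary equation $dy=\sigma(y)\,dx^k$, and the chain rule applied to $y^k_t=\psi^k_{0,t}(z^k_t)$ gives
\[
 dy^k_t=D\psi^k_{0,t}(z^k_t)\,\dot z^k_t\,dt+\sigma(y^k_t)\,dx^k_t=b(y^k_t)\,dt+\sigma(y^k_t)\,dx^k_t.
\]
This proves (3).
\end{proof}

\section{RDE flows for a drift of linear growth}\label{sec:flows}

Lemma \ref{lem:apriori} also yields the bounds of \cite[Theorem 3.1]{RS17}, with the same dependence on the growth rate.

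\begin{theorem}\label{thm:flow}
Let $\x$, $\omega$, $\sigma$ and $\nu$ be as in Section \ref{sec:notation}. Let $b$ be locally Lipschitz with $|b(\xi)|\le\kappa_1+\kappa_2|\xi|$ for some $\kappa_1,\kappa_2\ge0$. Then:
\begin{enumerate}
 \item The solution flow $\phi$ to \eqref{eq:rde} exists and is jointly continuous.
 \item There is a constant $C=C(p,\gamma,\nu,\kappa_1,\kappa_2)$ such that for all $\xi$, the path $y=\phi(0,\cdot,\xi)$ satisfies
 \begin{align*}
  \|y\|_{\infty;[0,T]}&\le Ce^{2\kappa_2T}\big(1+N_1(\omega)+|\xi|+T\big),\\
  \|y\|_{\pvar;[0,T]}&\le Ce^{C\kappa_2T}\big(1+N_1(\omega)+\kappa_2|\xi|+T\big).
 \end{align*}
 If $\x$ has finite $1/p$-H\"older norm $h$ on $[0,T]$, then also
 \[
  \sup_{0\le s<t\le T}\frac{|y_t-y_s|}{|t-s|\vee|t-s|^{1/p}}
  \le Ce^{C\kappa_2T}\big(1+\kappa_2|\xi|+h\vee h^p\big).
 \]
 \item For every $\xi$, the path $\phi(0,\cdot,\xi)$ solves \eqref{eq:rde} in the sense of Friz--Victoir.
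\end{enumerate}
\end{theorem}

\begin{proof}
By (F1), the continuous function $F_0(t,z)=D\psi_{t,0}(\psi_{0,t}(z))\,b(\psi_{0,t}(z))$ is locally Lipschitz and of linear growth in $z$, uniformly in $t$. It therefore generates a continuous flow $\chi$ in both directions of time. By Section \ref{sec:prelim}, the solution flow is $\phi(s,t,\xi)=\psi_{0,t}(\chi(s,t,\psi_{s,0}(\xi)))$. This proves (1), and (3) is a special case of Theorem \ref{thm:semiflow}.

Condition \eqref{eq:G} holds with $K_i=2\kappa_i$. So \eqref{eq:energy} gives $\|y\|_\infty\le(|\xi|+n+2\kappa_1T)e^{2\kappa_2T}$, which is the first bound. By \eqref{eq:pvar}, $\|y\|_{\pvar}\le n+2T(\kappa_1+\kappa_2\|y\|_\infty)$. The second bound follows at once if $\kappa_2=0$, and from $T\le e^{\kappa_2T}/\kappa_2$ otherwise.

In the H\"older case, take $\omega(s,t)=h^p(t-s)$. Then $n\le C(1+h^pT)$, and $\kappa_2T\le e^{\kappa_2T}$ gives
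\[
 \kappa_1+\kappa_2\|y\|_\infty\le Ce^{3\kappa_2T}(1+\kappa_2|\xi|+h^p).
\]
An interval $[s,t]$ is either short or can be divided into at most $2\omega(s,t)/\delta$ short intervals. In both cases, \eqref{eq:incr} yields
\[
 |y_t-y_s|\le C\big(\omega(s,t)^{1/p}\vee\omega(s,t)\big)+2(t-s)\big(\kappa_1+\kappa_2\|y\|_\infty\big).
\]
The last two inequalities give the third bound.
\end{proof}

\end{document}
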